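\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}[lem]{Proposition}
\newtheorem{cor}[lem]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[lem]{Definition}
\newtheorem{rem}[lem]{Remark}
\newtheorem{ex}[lem]{Example}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\bbO}{\mathbb{O}}
\newcommand{\Zn}{(\Z/2\Z)^n}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\Span}{\mathrm{Span}}
\newcommand{\dep}{\operatorname{depth}}
\newcommand{\rk}{\operatorname{rank}}
\newcommand{\e}{\varepsilon}

\begin{document}

\title[The limits of twisted group algebras]{The limits of twisted group algebras\\ in the Hurwitz problem}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
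Yuzvinsky's method obtains square identities from pairs of subsets of $\Zn$ and a twisted group algebra.
We determine, up to one logarithm, how far it can go for the Clifford algebras, the generalized octonions $\bbO_n$, and every other twisting function that is affine in one variable.
An identity of size $[r,s,\lambda s]$ obtained in this way has $r=O(\lambda\log(2\lambda)\log s)$, uniformly in $n$, while sums of Hurwitz-Radon identities reach $r=2\lambda\log_2s$.
In particular, size $[r,r,N]$ requires $N\geq c\,r^2/\log^2r$. The exponent previously recorded for these algebras was $6/5$.
For twisting functions of any bounded degree, the exponent is again $2$.
\end{abstract}

\maketitle

\section{Introduction}

The Hurwitz problem asks for which triples $[r,s,N]$ one can write
\begin{equation}
\label{rsN}
(a_1^2+\cdots+a_r^2)\,(b_1^2+\cdots+b_s^2)=c_1^2+\cdots+c_N^2,
\end{equation}
with each $c_i$ an integral bilinear form in the $a$'s and the $b$'s.
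We call \eqref{rsN} a square identity of size $[r,s,N]$.
The book \cite{Sha} is the standard reference.
All logarithms below are to base $2$.

Hurwitz \cite{Hur} and Radon \cite{Rad} settled the case $s=N$.
For $N=2^m$, the largest possible $r$ lies between $2m$ and $2m+2$.
Adding $\lambda$ of their identities, with separate variables $a$ and common variables $b$, gives the size
\begin{equation}
\label{HRsum}
[\,2\lambda m,\;2^m,\;\lambda\,2^m\,].
\end{equation}
For $r=s$ this yields $N=O(r^2/\log r)$, a small saving over the trivial value $r^2$.

Lower bounds are much further from $r^2$.
The topological obstructions are linear in $r$.
Hrube\v s, Wigderson and Yehudayoff \cite{HWY} proved $N\geq c\,r^{6/5}$ for integer coefficients.
As reported by Raz \cite{Raz}, Liu and Sra have recently obtained a superlinear bound for complex coefficients too.
No argument valid over the complex numbers can come close to $r^2$, since Hrube\v s \cite{Hru} has constructed complex identities with $N=O(r^{1.62})$.

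The main systematic source of integer identities is the method of Yuzvinsky \cite{Yuz,Yuz2}, see also \cite{LS}.
One twists the product of the group algebra of $\Zn$ by signs $(-1)^{f(x,y)}$, and looks for subsets $A,B$ on whose spans the Euclidean norm is multiplicative.
The result is an identity of size $[\,|A|,|B|,|A+B|\,]$.
Lenzhen, Morier-Genoud and Ovsienko \cite{LMO} applied the method to the generalized octonions $\bbO_n$ of \cite{MGO}. They found infinite families of identities near those of Hurwitz and Radon, and left the question of optimality open.
Further families appear in \cite{HHZ}.
As for the reach of the method, Morier-Genoud and Ovsienko \cite[Theorem~3]{MGO2} deduced from \cite{HWY} that $|A+B|\geq c\,|A|^{6/5}$ when $|A|\leq|B|$, for every algebra defined by a cubic form.

In this paper, we show that none of these algebras can improve on \eqref{HRsum} by more than a factor $O(\log 2\lambda)$ in $r$.
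For bounded $\lambda$, which is the range studied in \cite{LMO}, this gives the exact order of the largest $r$.
For $r=s$, it replaces the exponent $6/5$ by the optimal exponent $2$.
The bound does not depend on $n$. This is the difficulty, since $n$ may be comparable to $|A|+|B|$.
By a second argument, we obtain the exponent $2$ for all twisting functions of bounded degree.

Our theorems do not cover arbitrary integer identities.
In particular, we do not decide whether integer identities with $r=s$ and $N\leq r^{2-\delta}$ exist.
We show that a twisted group algebra can produce them only if its twisting function has degree at least of order $\sqrt{\log r}$.

The main tool is a statement about two arbitrary subsets of $\Zn$, proved by following the entropy of a random walk.
The closest result in additive combinatorics is due to Cohen and Zakharov \cite{CZ}.
Using the polynomial Freiman--Ruzsa theorem \cite{GGMT}, they show that a set with $|A+A|\leq|A|^{2-\delta}$ has a large intersection with a subspace of dimension $O_\delta(\log|A|)$.
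Their work, combined with Lemma~\ref{FibLem} below, should also give the exponent $2$ in a qualitative form.
It concerns savings by a power of $|A|$, whereas we need to detect logarithmic ones. We use neither \cite{CZ} nor \cite{GGMT}.

The idea of rewriting a long sum along a chain of additive quadruples comes from the bounds for three-query locally correctable codes of Kothari and Manohar \cite{KM,KM2} and of Alrabiah and Guruswami \cite{AG}, where the square of a logarithm also appears.
The use of entropy increments goes back to Kaimanovich and Vershik \cite{KV}, and Lemma~\ref{DimLem} is in the spirit of Chang's lemma \cite{Cha}.

Section~\ref{MainS} states the results.
Section~\ref{TwiS} recalls the method and extracts the one consequence of the signs that we need.
Section~\ref{FlagS} proves the additive statement.
Section~\ref{ProofS} gives some examples and proves the bounds on square identities.

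\section{The main results}\label{MainS}

Let $f:\Zn\times\Zn\to\Z/2\Z$ be a twisting function.
We say that $f$ has \textit{degree at most $D$} if, for each fixed $x$, the function $y\mapsto f(x,y)$ is a polynomial of degree at most $D$.
Its dependence on $x$ is arbitrary.
The Clifford algebras, the algebras $\bbO_n$, and all the algebras attached to cubic forms in \cite{MGO,MGO2} have degree at most $1$.

The definition of a multiplicative pair $(A,B)$ is recalled in Section~\ref{TwiS}.
Its \textit{size} is
$$
[r,s,N]=[\,|A|,\,|B|,\,|A+B|\,].
$$
We always assume that $A$ and $B$ are nonempty, so that $s\leq N\leq rs$.

\begin{thm}
\label{FirstMain}
Let $(A,B)$ be a multiplicative pair of size $[r,s,N]$, with $s\geq2$, for a twisting function of degree at most $1$.
Put $\lambda=N/s$. Then
\begin{equation}
\label{MainEq}
r\leq175\,\lambda\,\log(512\lambda)\,\log s.
\end{equation}
In particular,
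$$
N\geq\frac{rs}{175\,\log(512\,r)\,\log s}.
$$
\end{thm}

We have not tried to optimize the constants.
The size \eqref{HRsum}, for which $r=2\lambda\log s$, is attained in $\bbO_{m+\lambda}$, see Section~\ref{ExS}.
So \eqref{MainEq} is sharp up to a constant times $\log(2\lambda)$.

\begin{ex}
(a)
For $\lambda=1$ we recover the order of growth of the Hurwitz-Radon function.
The theorem says that the same order, $r=O(\log s)$, persists for $N\leq Cs$, whatever the constant $C$.

(b)
Let $N_\bbO(r)$ be the least $N$ such that some $\bbO_n$ has a multiplicative pair of size $[r,r,N]$.
There are absolute constants $c,C>0$ such that, for $r\geq2$,
$$
c\,\frac{r^2}{\log^2r}\;\leq\;N_\bbO(r)\;\leq\;C\,\frac{r^2}{\log r}.
$$
\end{ex}

The following consequence sharpens \cite[Theorem~3]{MGO2}.

\begin{cor}
\label{CubCor}
Let $\alpha$ be a polynomial of degree at most $3$ on $\Zn$ with $\alpha(0)=0$.
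Suppose that $|B|\geq2$ and that $\alpha(w)=1$ for every nonzero $w\in(A+A)\cap(B+B)$. Then
$$
|A+B|\geq\frac{|A|\,|B|}{175\,\log(512|A|)\,\log|B|}.
$$
\end{cor}

Our second bound is weaker, but it applies in every degree.

\begin{thm}
\label{SecMain}
Let $(A,B)$ be a multiplicative pair of size $[r,s,N]$ for a twisting function of degree at most $D$, where $D\geq1$. Then
$$
N\geq rs\cdot2^{-4-D\,(1+\sqrt{2\log N})}.
$$
\end{thm}

\begin{ex}
For $r=s$ and $D=o(\sqrt{\log r})$, we get $N=r^{2-o(1)}$.
An identity with $r=s$ and $N\leq r^{2-\delta}$ needs $D\geq(\delta/2-o(1))\sqrt{\log r}$.
\end{ex}

Theorem~\ref{FirstMain} rests on a statement in which no signs appear.
For $A,B\subset\Zn$, let $k(z)$ be the number of pairs $(x,y)\in A\times B$ with $x+y=z$.
A \textit{proper quadruple} is an ordered quadruple $(x,y,x',y')\in A\times B\times A\times B$ such that
$$
x+y=x'+y',\qquad x\neq x'.
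$$
Given an ordered basis $w_1,w_2,\ldots$ of a subspace $W$, the \textit{depth} of $w\in W$ is the least $t$ with $w\in\Span(w_1,\ldots,w_t)$.

\begin{thm}
\label{FlagMain}
Let $A,B\subset\Zn$ be arbitrary sets of cardinalities $r$ and $s$. Put
$$
\Phi(t)=\frac{t}{\log(8r/t)},\qquad0<t\leq r.
$$
The span $W$ of $A+A$ has an ordered basis such that
\begin{equation}
\label{FlagEq}
\sum_{(x,y,x',y')}\frac{\Phi\big(\dep(x+x')\big)}{\max\{k(x+y),\,k(x+y')\}}\;\leq\;8\,rs\log s,
\end{equation}
where the sum runs over all proper quadruples.
\end{thm}

Note that $\dim W<r$ and that $\Phi$ is increasing.
Inequality \eqref{FlagEq} is sharp up to the constant, see Section~\ref{ExS}.

\section{Twisted group algebras and their fibres}\label{TwiS}

In this section, we recall Yuzvinsky's criterion, following \cite[Section~3]{LMO}.
We then show that it forces the representations of a given sum to be close to affinely independent.

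\subsection{Multiplicative pairs}

The twisted group algebra of $f$ is the real vector space with basis $u_x$, $x\in\Zn$, and product
$$
u_x\cdot u_y=(-1)^{f(x,y)}u_{x+y}.
$$
Give it the Euclidean norm in which this basis is orthonormal.

\begin{defi}
The pair $(A,B)$ is \textit{multiplicative} if $\|a\cdot b\|=\|a\|\,\|b\|$ whenever $a$ lies in the span of the $u_x$, $x\in A$, and $b$ in the span of the $u_y$, $y\in B$.
\end{defi}

Written in coordinates, this is a square identity of size $[\,|A|,|B|,|A+B|\,]$.

\begin{prop}[\cite{Yuz}]
\label{CritProp}
The pair $(A,B)$ is multiplicative if and only if
\begin{equation}
\label{Crit}
f(x,y)+f(x',y')+f(x,y')+f(x',y)=1
\end{equation}
for every proper quadruple $(x,y,x',y')$.
\end{prop}

\begin{proof}
In the expansion of $\|a\cdot b\|^2$, each monomial $a_x^2b_y^2$ has coefficient $1$.
All other monomials have the form $a_xa_{x'}b_yb_{y'}$ for a proper quadruple, with coefficient
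$$
2(-1)^{f(x,y)+f(x',y')}+2(-1)^{f(x,y')+f(x',y)}.
$$
This vanishes exactly when \eqref{Crit} holds.
\end{proof}

\begin{ex}[\cite{MGO,MGO2}]
\label{CubEx}
Let $\alpha$ be a polynomial of degree at most $3$ without constant term.
Define $f$ by replacing its monomials as follows:
$$
x_ix_jx_l\mapsto x_ix_jy_l+x_iy_jx_l+y_ix_jx_l,
\qquad
x_ix_j\mapsto x_iy_j,
\qquad
x_i\mapsto x_iy_i.
$$
Then $f$ is linear in $y$.
With $w=x+x'=y+y'$, the left-hand side of \eqref{Crit} equals $f(x,w)+f(x+w,w)$.
Checking one monomial at a time shows that this is $\alpha(w)$.
So $(A,B)$ is multiplicative if and only if $\alpha=1$ on the nonzero elements of $(A+A)\cap(B+B)$.

The algebra $\bbO_n$ arises from the sum of all squarefree monomials of degree $1$, $2$ and $3$.
In that case, $\alpha(w)=1$ exactly when the weight of $w$ is not divisible by $4$.
\end{ex}

\subsection{Fibres in affine subspaces}

The \textit{fibre} over $z$ is the set
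$$
B_z=\{y\in B\;|\;z+y\in A\}.
$$
It has $k(z)$ elements.
The next lemma is a rank argument of the ``oddtown'' type, as in \cite{MGO2}.
It is the only place where our lower bounds use the signs.

\begin{lem}
\label{FibLem}
Let $(A,B)$ be multiplicative for a twisting function of degree at most $D$.
Then an affine subspace of dimension $d$ contains at most
$$
2+2\sum_{i\leq D}\binom di
$$
points of any one fibre. For $D=1$, this number is $2d+4$.
\end{lem}

\begin{proof}
Let $y_1,\ldots,y_t$ be distinct points of $B_z$ in the subspace. Put $x_i=z+y_i\in A$.
Consider the matrix $F_{ij}=f(x_i,y_j)$ over $\Z/2\Z$.
Each of its rows lists the values of a polynomial of degree at most $D$ on the subspace.
Hence $\rk F\leq\sum_{i\leq D}\binom di$.

For $i\neq j$, the quadruple $(x_i,y_i,x_j,y_j)$ is proper, and \eqref{Crit} gives
$$
F_{ij}+F_{ji}=1+F_{ii}+F_{jj}.
$$
Therefore $F+F^T=\Id+R$, where the matrix $R_{ij}=1+F_{ii}+F_{jj}$ has rank at most $2$.
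It follows that $t-2\leq2\rk F$.
\end{proof}

\section{A basis adapted to a pair of sets}\label{FlagS}

In this section, we prove Theorem~\ref{FlagMain}.
We measure how many random elements of $A$ must be added together before their sum hides a given vector $w$.
A random walk on $B$ bounds this number from above, for most differences $w=x+x'$ that occur in proper quadruples.
A counting argument bounds it from below, for linearly independent vectors.

\subsection{Definitions}

We write $H$ for Shannon entropy.
We use its concavity, the chain rule, and the fact that conditioning does not increase it.
We also use the following two inequalities for independent random elements $S,U,V$ of $\Zn$:
\begin{equation}
\label{KVEq}
H(S+U)\geq H(U),
\qquad
H(S+U+V)-H(S+V)\leq H(S+U)-H(S).
\end{equation}
The second is due to Kaimanovich and Vershik \cite{KV}.
Its two sides are the mutual informations of $U$ with $S+U+V$ and with $S+U$, so it is a case of the data processing inequality.

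Let $S_m$ be the sum of $m$ independent uniform elements of $A$, with $S_0=0$.
Let $\e$ be a fair bit, independent of $S_m$.

\begin{defi}
For $w\in\Zn$, put
$$
\Delta_m(w)=H(S_m+\e w)-H(S_m)\geq0.
$$
The \textit{lifetime} of $w$ is
$$
\ell(w)=\sum_{m\geq0}\Delta_m(w)\in[0,\infty].
$$
\end{defi}

\subsection{An upper bound on lifetimes}

\begin{prop}
\label{WalkProp}
Summing over all proper quadruples, one has
$$
\sum_{(x,y,x',y')}\frac{\ell(x+x')}{\max\{k(x+y),\,k(x+y')\}}\;\leq\;rs\log s.
$$
\end{prop}

\begin{proof}
For $x\in A$ and distinct $y,y'\in B$, set
$$
Q_x(y,y')=
\begin{cases}
1/\max\{k(x+y),\,k(x+y')\},&\text{if }x+y+y'\in A,\\
0,&\text{otherwise.}
\end{cases}
$$
This is symmetric in $y$ and $y'$.
For fixed $x$ and $y$, exactly $k(x+y)-1$ of these entries are nonzero, and each is at most $1/k(x+y)$.
We can therefore choose the diagonal entries so that $Q_x$ is a symmetric stochastic matrix.
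Put $P_x=\frac12(\Id+Q_x)$.

Let $(X,Y)$ be uniform on $A\times B$.
Choose $Y'$ according to the law $P_X(Y,\cdot)$, and put $X'=X+Y+Y'$, which lies in $A$.
For a proper quadruple, one has $x'+y'=x+y$ and $x'+y=x+y'$.
Hence the probability $P_x(y,y')$ of passing from $(x,y)$ to $(x',y')$ equals the probability $P_{x'}(y',y)$ of passing back.
It follows that $(X',Y')$ is again uniform on $A\times B$.

Take $S_m$ independent of all these variables, and put $T=S_m+Y$.
Consider
\begin{equation}
\label{umEq}
h_m=H(Y\,|\,S_m+Y)=\log s+H(S_m)-H(T).
\end{equation}
Clearly $h_0=0$ and $h_m\leq\log s$.

The pair $(S_m+X',Y')$ has the law of $(S_{m+1},Y)$ with independent components.
Moreover, $S_m+X'+Y'=T+X$.
Therefore
\begin{equation}
\label{StepOne}
h_{m+1}=H(Y'\,|\,T+X)\geq H(Y'\,|\,T,X).
\end{equation}
Given $X$, the variable $Y'$ is uniform, because $P_X$ is doubly stochastic.
Also, $T$ is independent of $X$.
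The chain rule now gives
\begin{equation}
\label{StepTwo}
H(Y'\,|\,T,X)=\log s+H(T\,|\,X,Y')-H(T).
\end{equation}

Condition on $X=x$ and $Y'=y'$.
Since $P_x$ is symmetric, $Y$ then has the law $P_x(y',\cdot)$.
So the conditional law of $T$ is the mixture, over $y\in B$ with weights $Q_x(y,y')$, of the laws of
$$
S_m+y'+\e(y+y').
$$
By concavity of entropy,
\begin{equation}
\label{StepThree}
H(T\,|\,X,Y')\geq H(S_m)+\frac1{rs}\sum_{x,y,y'}Q_x(y,y')\,\Delta_m(y+y').
\end{equation}
Combining \eqref{umEq}--\eqref{StepThree}, we obtain
$$
h_{m+1}-h_m\geq\frac1{rs}\sum_{x,y,y'}Q_x(y,y')\,\Delta_m(y+y').
$$

The terms with $y=y'$ vanish.
The other triples with $Q_x(y,y')\neq0$ correspond bijectively to the proper quadruples, and for them $y+y'=x+x'$.
Summing over $m$ gives the result.
\end{proof}

\subsection{A lower bound on lifetimes}

\begin{lem}
\label{DimLem}
If $w_1,\ldots,w_t$ are linearly independent and $1\leq t\leq r$, then
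$$
\max_i\ell(w_i)\geq\Phi(t)/8.
$$
\end{lem}

\begin{proof}
Let $\e_1,\ldots,\e_t$ be independent fair bits, independent of $S_m$.
The sum $\sum\e_iw_i$ has entropy $t$.
Applying the first inequality in \eqref{KVEq}, and then the second one repeatedly, we get
\begin{equation}
\label{SubEq}
t\leq H\Big(S_m+\sum_i\e_iw_i\Big)\leq H(S_m)+\sum_i\Delta_m(w_i).
\end{equation}

Put $L=\log(8r/t)\geq3$ and $M=t/(4L)\leq r$.
We claim that $H(S_m)\leq t/2$ for all integers $0\leq m\leq M$.
This is clear for $m=0$.
For $m\geq1$, note that $S_m$ is a sum of at most $m$ distinct elements of $A$.
It therefore takes at most $\sum_{i\leq m}\binom ri\leq(er/m)^m$ values.
The function $m\log(er/m)$ increases on $(0,r]$, so
$$
H(S_m)\leq M\log\frac{er}M=\frac t{4L}\Big(L+\log\frac{eL}2\Big)\leq\frac t2.
$$

There are more than $M$ integers in $[0,M]$.
Summing \eqref{SubEq} over them gives $\sum_i\ell(w_i)\geq Mt/2$.
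Hence some $w_i$ has lifetime at least $M/2=\Phi(t)/8$.
\end{proof}

\subsection{Proof of Theorem~\ref{FlagMain}}

Choose the basis of $W$ greedily: let $w_i$ be a vector of least lifetime in $W\setminus\Span(w_1,\ldots,w_{i-1})$.

A vector $w$ of depth $t\geq1$ was available at each of the first $t$ steps.
So $\ell(w)\geq\ell(w_i)$ for all $i\leq t$, and Lemma~\ref{DimLem} gives
$$
\ell(w)\geq\Phi(\dep w)/8.
$$
Inserting this into Proposition~\ref{WalkProp} yields \eqref{FlagEq}.
\qed

\section{Bounds on square identities}\label{ProofS}

In this section, we prove Theorems~\ref{FirstMain} and~\ref{SecMain}.
We begin with three examples that show what such a proof has to allow for.

\subsection{Three examples}\label{ExS}

Let $e_1,\ldots,e_n$ be the standard basis of $\Zn$.

1) Take $n=m+\lambda$.
The set $A_0=\{e_i,\,e_1+e_i\;|\;1\leq i\leq m\}$, which appears in \cite{LMO}, has $2m$ elements.
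The sum of two distinct ones has weight $1$, $2$ or $3$.
Put
$$
A=\bigcup_{j=1}^\lambda\,(A_0+e_{m+j}),
\qquad
B=\Span(e_1,\ldots,e_m).
$$
Then $(A+A)\cap(B+B)=A_0+A_0$.
So the pair is multiplicative in $\bbO_n$, and its size is \eqref{HRsum}.

Given $r\geq2$, take $m=\lceil\log r\rceil$ and $\lambda=\lceil r/(2m)\rceil$, and pass to $r$-element subsets of $A$ and $B$.
This shows that $N_\bbO(r)=O(r^2/\log r)$.

2) Let $A=\{e_1,\ldots,e_n\}$, and let $B$ consist of the vectors of weight $j$.
This pair is multiplicative in $\bbO_n$. For $j=1$, it gives Lagrange's identity.
The fibres have $j+1$ or $n-j+1$ elements, and every proper quadruple involves one fibre of each kind.
So individual fibres can be far larger than any power of $\log rs$, and Theorem~\ref{FirstMain} cannot be proved one fibre at a time.

3) The last example is the design code of \cite{KM2}. It carries no signs.
For $v\in\F_4^m$, put $\phi(v)=(v,v\otimes v)$, viewed as a vector over $\Z/2\Z$.
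Let $A=B=\phi(\F_4^m)$, so that $r=s=4^m$, and assume $m\geq2$.

For $u\neq0$, the sum $\phi(v)+\phi(v+u)$ determines $u$ and the line $v+\F_4u$, and depends only on them.
Its fibre thus has four elements.
Every ordered pair $(x,x')$ of distinct elements of $A$ therefore extends, using the other two points of its line, to a proper quadruple whose denominator in \eqref{FlagEq} is $4$.

The space $W$ contains the vectors $(0,e_i\otimes e_j+e_j\otimes e_i)$, so $\dim W\geq\binom m2$.
A nonzero linear form on $W$ pulls back under $\phi$ to a nonconstant Boolean function of degree at most $2$.
Such a function takes each value on at least a quarter of the points.
Hence, for any ordered basis, at least $\frac38r^2$ pairs $(x,x')$ satisfy $\dep(x+x')=\dim W$.

The left-hand side of \eqref{FlagEq} is then at least a constant times $rs\log s$.
So Theorem~\ref{FlagMain} is sharp up to the constant.

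\subsection{Proof of Theorem~\ref{FirstMain}}

Put
$$
E=\sum_zk(z)^2=\sum_{(x,y)\in A\times B}k(x+y),
\qquad
\kappa=\frac E{rs}.
$$
There are $E-rs$ proper quadruples.
By the Cauchy--Schwarz inequality, $E\geq(rs)^2/N$, that is,
\begin{equation}
\label{CSEq}
r\leq\lambda\kappa.
\end{equation}

Fix the basis given by Theorem~\ref{FlagMain}.
Call a proper quadruple $(x,y,x',y')$ \textit{shallow} if
$$
\dep(x+x')<k(x+y)/8.
$$
For fixed $(x,y)$, the points $y'$ that give shallow quadruples lie in the fibre $B_{x+y}$.
They also lie in an affine subspace through $y$ of dimension less than $k(x+y)/8$.
By Lemma~\ref{FibLem}, there are at most $k(x+y)/4+3$ of them, since $y'\neq y$.
So at most $E/4+3rs$ proper quadruples are shallow.

The map $(x,y,x',y')\mapsto(x,y',x',y)$ is an involution on the proper quadruples.
Discard every quadruple that is shallow or has a shallow image under this map.
Discard also those with $k(x+y)<\kappa/8$, of which there are at most $rs\,\kappa/8=E/8$.
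The number of quadruples left is at least
$$
(E-rs)-2\Big(\frac E4+3rs\Big)-\frac E8=\Big(\frac{3\kappa}8-7\Big)rs.
$$

For one of the remaining quadruples, put $k^*=\max\{k(x+y),k(x+y')\}$.
Then $\dep(x+x')\geq k^*/8$ and $k^*\geq\kappa/8$.
Since $\Phi$ is increasing, the contribution of this quadruple to \eqref{FlagEq} is at least
$$
\frac{\Phi(k^*/8)}{k^*}
=\frac1{8\log(64r/k^*)}
\geq\frac1{8\log(512r/\kappa)}
\geq\frac1{8\log(512\lambda)},
$$
where the last step uses \eqref{CSEq}.
Theorem~\ref{FlagMain} now gives
$$
\frac{3\kappa}8-7\leq64\,\log(512\lambda)\,\log s.
$$
As $\log(512\lambda)\log s\geq9$, we conclude that
\begin{equation}
\label{EnergyEq}
\kappa\leq175\,\log(512\lambda)\,\log s.
\end{equation}
Together with \eqref{CSEq}, this is \eqref{MainEq}.
The second inequality of the theorem follows from $\lambda\leq r$.
\qed

\medskip

Corollary~\ref{CubCor} follows by applying the theorem to the twisting function of Example~\ref{CubEx}.

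\begin{rem}
Inequality \eqref{EnergyEq} is stronger than the theorem.
It bounds the number $E$ of all additive quadruples of a multiplicative pair by $O(rs\log(2r)\log s)$.
\end{rem}

\subsection{Proof of Theorem~\ref{SecMain}}

Here we use a different idea.
Large fibres force the entropy per summand of a long random sum to drop each time the number of summands is doubled.
We need the following form of the Khintchine--Rudin inequality \cite{Rud}.

\begin{lem}
\label{KhinLem}
Let $U_1,\ldots,U_m$ be independent, with $U_i$ uniform on an affinely independent set of $t_i$ points in $\Zn$. Then
$$
H(U_1+\cdots+U_m)\geq\sum_i\log t_i-m\log m.
$$
\end{lem}

\begin{proof}
For a character $\chi$ of $\Zn$, put $g_i(\chi)=\E\,\chi(U_i)$, a real number.
The mean of $g_i^{2m}$ over all characters is the probability that $2m$ independent copies of $U_i$ sum to zero.
By affine independence, this happens only if the copies can be matched in equal pairs.
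So the probability is at most $(2m-1)!!/t_i^m\leq(m/t_i)^m$.

The probability that two independent copies of $U_1+\cdots+U_m$ coincide is the mean of $\prod_ig_i^2$.
By H\"older's inequality, it is at most $\prod_i(m/t_i)$.
Finally, the entropy of a random variable is at least minus the logarithm of this collision probability.
\end{proof}

We first cut the fibres into affinely independent blocks.
If $t$ points of a fibre span an affine subspace of dimension $d$, then Lemma~\ref{FibLem} gives $t\leq4(d+1)^D$.
So any $t$ points of a fibre include at least $(t/4)^{1/D}$ affinely independent ones.

Partition each fibre $B_z$ by repeatedly removing a largest affinely independent subset.
List its $k=k(z)$ points in the reverse order of their removal.
The $j$-th point was removed when at least $j$ points remained, so its block has at least $(j/4)^{1/D}$ elements.
Since $k!\geq(k/e)^k$, the logarithm of the block size, averaged over the points of $B_z$, is at least $(\log k-4)/D$.

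Let $(X,Y)$ be uniform on $A\times B$.
Let $\Pi$ record the sum $X+Y$ together with the block of $B_{X+Y}$ that contains $Y$. Write $|\Pi|$ for the size of this block.
Given $\Pi$, each of $X$ and $Y$ is uniform on an affinely independent set of $|\Pi|$ points.
Since
$$
\E\log k(X+Y)=\log rs-H(X+Y)\geq\log(rs/N),
$$
we have
\begin{equation}
\label{TauEq}
\E\log|\Pi|\geq\tau,
\qquad\text{where }\;
\tau=\frac{\log(rs/N)-4}D.
\end{equation}

Take independent copies $(X_i,Y_i,\Pi_i)$ of $(X,Y,\Pi)$, and put
$$
h(m)=H\Big(\sum_{i\leq m}(X_i+Y_i)\Big).
$$
Consider the two sums
$$
S=\sum_{i\leq m}X_i+\sum_{m<i\leq2m}Y_i,
\qquad
S'=\sum_{i\leq m}Y_i+\sum_{m<i\leq2m}X_i.
$$
They are independent, and each has entropy $h(m)$.
The variable $S+S'$ has entropy $h(2m)$ and is determined by $\Pi_1,\ldots,\Pi_{2m}$.
Given these, the $2m$ terms of $S$ are independent and satisfy the hypothesis of Lemma~\ref{KhinLem}.
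Using \eqref{TauEq}, we obtain
$$
2h(m)-h(2m)=H(S\,|\,S+S')\geq H(S\,|\,\Pi_1,\ldots,\Pi_{2m})\geq2m\,(\tau-\log2m).
$$
In other words,
$$
\frac{h(m)}m-\frac{h(2m)}{2m}\geq\tau-\log2m.
$$

If $\tau\geq1$, sum this over $m=2^{j-1}$ for $1\leq j\leq\lfloor\tau\rfloor$.
The left-hand sides telescope, so
$$
\log N\geq h(1)\geq\sum_{j=1}^{\lfloor\tau\rfloor}(\tau-j)\geq\frac{(\tau-1)^2}2.
$$
Hence $\tau\leq1+\sqrt{2\log N}$, and this also holds if $\tau<1$.
By the definition of $\tau$, this is the required bound.
\qed

\subsection{Remaining questions}

We do not know whether the factor $\log(512\lambda)$ in \eqref{MainEq} is needed.
Without it, the sums \eqref{HRsum} would be optimal in degree $1$ up to an absolute constant.
By the third example above, this cannot be shown by improving \eqref{FlagEq} alone.

Nor do we know the true size of the saving in Theorem~\ref{SecMain} for $D\geq2$.
For twisting functions of arbitrary degree, Lemma~\ref{FibLem} gives no information, and a new use of the signs would be required.

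\begin{thebibliography}{99}

\bibitem{AG}
O. Alrabiah, V. Guruswami,
{\it Near-tight bounds for 3-query locally correctable binary linear codes via rainbow cycles},
Proc. FOCS 2024.

\bibitem{Cha}
M.-C. Chang,
{\it A polynomial bound in Freiman's theorem},
Duke Math. J. {\bf113} (2002), 399--419.

\bibitem{CZ}
A. Cohen, D. Zakharov,
{\it Moderate-doubling sets in $\F_2^n$ intersect subspaces},
arXiv:2512.19884.

\bibitem{GGMT}
W. T. Gowers, B. Green, F. Manners, T. Tao,
{\it On a conjecture of Marton},
Ann. of Math. {\bf201} (2025), 515--549.

\bibitem{Hru}
P. Hrube\v s,
{\it A subquadratic upper bound on sum-of-squares composition formulas},
Proc. CCC 2024, LIPIcs {\bf300}, 12:1--12:11.

\bibitem{HWY}
P. Hrube\v s, A. Wigderson, A. Yehudayoff,
{\it Non-commutative circuits and the sum-of-squares problem},
J. Amer. Math. Soc. {\bf24} (2011), 871--898.

\bibitem{HHZ}
Y.-Q. Hu, H.-L. Huang, C. Zhang,
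{\it $\Z_2^n$-graded quasialgebras and the Hurwitz problem on compositions of quadratic forms},
arXiv:1506.01502.

\bibitem{Hur}
A. Hurwitz,
{\it \"Uber die Komposition der quadratischen Formen},
Math. Ann. {\bf88} (1922), 1--25.

\bibitem{KV}
V. A. Kaimanovich, A. M. Vershik,
{\it Random walks on discrete groups: boundary and entropy},
Ann. Probab. {\bf11} (1983), 457--490.

\bibitem{KM}
P. K. Kothari, P. Manohar,
{\it An exponential lower bound for linear 3-query locally correctable codes},
Proc. STOC 2024.

\bibitem{KM2}
P. K. Kothari, P. Manohar,
{\it Exponential lower bounds for smooth 3-LCCs and sharp bounds for designs},
Proc. FOCS 2024.

\bibitem{LS}
T. Y. Lam, T. L. Smith,
{\it On Yuzvinsky's monomial pairings},
Quart. J. Math. Oxford (2) {\bf44} (1993), 215--237.

\bibitem{LMO}
A. Lenzhen, S. Morier-Genoud, V. Ovsienko,
{\it New solutions to the Hurwitz problem on square identities},
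J. Pure Appl. Algebra {\bf215} (2011), 2903--2911.

\bibitem{MGO}
S. Morier-Genoud, V. Ovsienko,
{\it A series of algebras generalizing the octonions and Hurwitz-Radon identity},
Comm. Math. Phys. {\bf306} (2011), 83--118.

\bibitem{MGO2}
S. Morier-Genoud, V. Ovsienko,
{\it Extremal set theory, cubic forms on $\F_2^n$ and Hurwitz square identities},
arXiv:1304.0949.

\bibitem{Rad}
J. Radon,
{\it Lineare Scharen orthogonaler Matrizen},
Abh. Math. Sem. Univ. Hamburg {\bf1} (1922), 1--14.

\bibitem{Raz}
R. Raz,
{\it Exponential lower bounds for non-commutative circuits},
arXiv:2612.06725.

\bibitem{Rud}
W. Rudin,
{\it Trigonometric series with gaps},
J. Math. Mech. {\bf9} (1960), 203--227.

\bibitem{Sha}
D. B. Shapiro,
{\it Compositions of quadratic forms},
de Gruyter, Berlin, 2000.

\bibitem{Yuz}
S. Yuzvinsky,
{\it Orthogonal pairings of Euclidean spaces},
Michigan Math. J. {\bf28} (1981), 131--145.

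\bibitem{Yuz2}
S. Yuzvinsky,
{\it A series of monomial pairings},
Linear and Multilinear Algebra {\bf15} (1984), 109--119.

\end{thebibliography}

\end{document}
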